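\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SSBim}{\mathrm{SSBim}}
\newcommand{\WW}{\mathbb W}
\newcommand{\BB}{\mathfrak B}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\rev}{\mathrm{rev}}

\title[Homotopy braid actions on deformed Webster algebras]{Braid group actions on homotopy categories of deformed Webster algebras in all types}
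\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\begin{abstract}
We determine when the braiding on deformed Webster algebras comes from complexes of bimodules that are invertible up to homotopy. On two strands it does for every symmetrizable Kac--Moody algebra and all weights. On three or more strands it does exactly for symmetric powers of the vector representation of $\mathfrak{sl}_N$, or of its dual. In that case the action is functorial under braid cobordisms for all colours.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Symmetric Howe duality and braidings}
Webster \cite{We1} categorified tensor products of highest weight modules over any symmetrizable Kac--Moody algebra $\mathfrak g$. His $R$-matrix is the derived tensor product with a bimodule in which two red strands cross. For link homology one would prefer a finite complex of bimodules that is invertible already in the homotopy category.

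Khovanov, Lauda, Sussan and Yonezawa \cite{KLSY}, following \cite{KS}, found such complexes for $\mathfrak g=\mathfrak{sl}_2$ after deforming the algebras by dots on the red strands. They categorified symmetric Howe duality and obtained the braid relations for Rickard complexes from \cite{CK}. When every strand has colour $1$ they also showed, using \cite{EK}, that the action is \emph{strong}, meaning that it extends to braid cobordisms. Webster \cite{We2} extended their $2$-representation to symmetric powers of the vector representation of $\mathfrak{sl}_N$, by a comparison with perverse sheaves. There is a $p$-DG version for one black strand \cite{QSY}. The deformations for exterior powers in \cite{MW} are studied in the derived category.

Two questions remain. For which $\mathfrak g$ and which weights does the braiding exist in the homotopy category? Is the action strong for the other colours? We answer both, over any field.

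\subsection{The classification}
Suppose that the Dynkin diagram of $\mathfrak g$ is connected and that $\lambda_1,\dots,\lambda_m$ are nonzero dominant weights, with $m\ge2$. Theorem~\ref{thm:class} says that all the braiding bimodules lift to homotopy equivalences if and only if
\begin{itemize}
\item $m=2$, with $\mathfrak g$ and the weights arbitrary; or
\item $\mathfrak g=\mathfrak{sl}_N$, and the $\lambda_k$ are all multiples of $\omega_1$ or all multiples of $\omega_{N-1}$.
\end{itemize}
In the negative direction we assume no locality, equivariance or projectivity of the complexes. For instance, there is no lift for three strands coloured by $\Lambda^2\mathbb C^4$. So the extension to fundamental representations suggested in \cite[Section 1.1]{KLSY} cannot hold in the homotopy category of these algebras for all fundamental weights.

\subsection{Coloured braid cobordisms}
In the second case we strengthen the main theorems of \cite{KLSY} and the diagrammatic action of \cite{We2}. Theorem~\ref{thm:howe} gives a $2$-functor from singular Soergel bimodules which is locally fully faithful up to central scalars. It shows that the Rickard complexes resolve Webster's bimodules, and that the action is strong for \emph{all} colours, with no sign ambiguity.

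\subsection{Connections with earlier work}
The resolution in Section~\ref{sec:res} is modelled on cellular resolutions \cite{BS} and on the Deligne--Lusztig complex \cite{DL}. The vanishing that it gives is an analogue of the perversity of wall-crossing functors \cite{Lo}. Lemma~\ref{lem:corner} is a deformed version of the double centralizer property in \cite{We1}. Section~\ref{sec:two} iterates a relative form of Rickard's truncation of bimodule resolutions \cite{Ri}; compare \cite{Mi}. Normalizing braid isomorphisms in a derived category is Rouquier's idea \cite{Ro1}. The closest earlier result to Section~\ref{sec:cob} is the functoriality of coloured $\mathfrak{gl}_N$ link homology \cite{ETW}, which is proved with foams.

Like the main theorems of \cite{KLSY}, our results concern the algebras without the cyclotomic relation. We do not construct a link homology.

\section{Deformed Webster algebras}

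\subsection{Definition}
Let $\Bbbk$ be a field. Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra whose Dynkin diagram is connected, with finite vertex set $I$. Put $c_{ij}=-\langle\alpha_i^\vee,\alpha_j\rangle$. Fix homogeneous KLR polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$, with $Q_{ii}=0$ and $Q_{ij}(u,0)\in\Bbbk^\times u^{c_{ij}}$ for $i\ne j$.

Fix nonzero dominant weights $\lambda_1,\dots,\lambda_m$ and a sum $\nu$ of $n$ simple roots. Choose alphabets $Y_{k,i}$ of size $\langle\alpha_i^\vee,\lambda_k\rangle$ and set
\[
R=\bigotimes_{k,i}\Sym(Y_{k,i}),\qquad p_{k,i}(x)=\prod_{y\in Y_{k,i}}(x-y).
\]
A \emph{word} is a sequence of $n$ black letters from $I$, of total weight $\nu$, and the red letters $r_1,\dots,r_m$, in any order.

Let $\WW$ be the $R$-algebra of KLR diagrams on these words, with dots $x_1,\dots,x_n$ on the black strands. Red strands may cross. The relations are the usual ones.
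\begin{itemize}
\item Dots slide through crossings, except that equal black labels obey the nilHecke relations.
\item A double crossing equals $Q_{ij}$ for black strands $i$ and $j$, equals $p_{k,i}(x)$ for strands $i$ and $r_k$, and equals $1$ for two red strands.
\item The braid relation holds unless the outer strands are black with equal labels. In that case its two sides differ by the divided difference, in the outer dots, of the double crossing of an outer strand with the middle one.
\end{itemize}
This is a KLR algebra over $R$ modulo the central red dots. The basis theorem \cite{KL1}, \cite[Theorem 3.7]{Ro2} therefore gives
\begin{equation}\label{eq:basis}
\WW e_\bi=\bigoplus_{w\in S_{n+m}}\psi_w\,R[x_1,\dots,x_n]\,e_\bi ,
\end{equation}
where $\psi_w$ is a reduced diagram for $w$. Let $\Sym_\nu$ be the ring of polynomials in the black dots that are symmetric in each label. Then $Z=R\otimes\Sym_\nu$ is a central polynomial subring over which $\WW$ is finite and free. Reflection in a horizontal line exchanges left and right modules. We use the usual grading and suppress internal shifts.

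For an order $\pi$ of the red letters, let $1_\pi$ be the sum of the idempotents $e_\bi$ with that red order. The \emph{deformed Webster algebra} is $W=1_\pi\WW1_\pi$. For $\mathfrak{sl}_2$ it is the algebra $W(\bs,n)$ of \cite{KLSY}.

Let $\pi'$ be obtained from $\pi$ by reversing a block of consecutive red letters. Put
\[
W'=1_{\pi'}\WW1_{\pi'},\qquad \BB=1_{\pi'}\WW1_\pi .
\]
The \emph{level} of a word is the number of black letters between the two outermost red letters of the block. If the block consists of the $j$th and $(j+1)$st red letters we write $\BB_j$. This is Webster's braiding bimodule for the deformed algebra.

\begin{definition}\label{def:lift}
A \emph{homotopy lift} of $\BB$ is a bounded complex $C$ of finitely generated graded $(W',W)$-bimodules with two properties. It is quasi-isomorphic to a shift of $\BB$. There is a bounded complex $C'$ of finitely generated graded $(W,W')$-bimodules such that $C\otimes_WC'\simeq W'$ and $C'\otimes_{W'}C\simeq W$ in the homotopy categories of bimodules.
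\end{definition}

\subsection{Adding a black strand}
Let $F^L$ and $F^R$ be the induction functors from $\bigoplus_i\Bbbk[x]\otimes W_{\nu-\alpha_i}$ to $W=W_\nu$ that add a black strand on the left and on the right. Let $E^L$ and $E^R$ be the restrictions. By \eqref{eq:basis} these come from bimodules that are finitely generated projective on both sides. We call such bimodules \emph{sweet}. Write $\bi^\rev$ for the word $\bi$ read backwards.

\begin{lemma}\label{lem:frob}
\begin{enumerate}
\item $F=F^L\oplus F^R$ and $E=E^L\oplus E^R$ are biadjoint.
\item $\Hom_Z(We_\bi,Z)\cong e_{\bi^\rev}\WW1_\pi$ as right $W$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the argument of \cite[Theorem 2.2]{LV}. Cut the positions into consecutive groups, and let $u_0$ be the shuffle that reverses the order of the groups. By \eqref{eq:basis}, taking the coefficient of $\psi_{u_0}$ is a bimodule map $t$ to the parabolic subalgebra. As $u$ and $v$ run over shuffles, the matrix $t(\psi_{u_0u^{-1}}\psi_v)$ is unitriangular with respect to length. So coinduction is induction with the groups reversed.

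For (1) use two groups, one of them a single black strand. For (2) use groups of size one, and the fact that $R[x_1,\dots,x_n]$ is a Frobenius extension of $Z$.
\end{proof}

\subsection{The corner algebra}
Let $e\in W$ be the sum of the idempotents in which all red letters are adjacent, and put $A=eWe$. This is the algebra with one red strand, coefficient ring $R$ and polynomials $\prod_kp_{k,i}$. Red strands that are adjacent cross freely, so $A$ does not depend on $\pi$. By \eqref{eq:basis}, multiplication by $e$ commutes with $F$ and $E$.

\begin{lemma}\label{lem:corner}
The quotient $W/WeW$ is supported in codimension at least two in $\operatorname{Spec}Z$. Consequently $M\mapsto eM$ is fully faithful on $W$-modules that are finitely generated projective over $Z$, and $M\cong\Hom_A(eW,eM)$ for such $M$. Full faithfulness also holds for corners of $Z$-central bimodules that are finitely generated projective over $Z$.
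\end{lemma}

\begin{proof}
Let $f_k\in Z$ be the product of the $p_{k,i}(x)$ over all black strands. The $f_k$ are pairwise coprime. Moving all the red strands next to $r_k$ and back shows that $\prod_{l\ne k}f_l\in WeW$. These $m$ products vanish simultaneously only where two of the $f_l$ vanish.

Outside this locus $e$ gives a Morita equivalence. The Hom spaces in question are kernels of maps between projective $Z$-modules. They are therefore reflexive, and are determined outside codimension two.
\end{proof}

\section{Resolutions of braiding bimodules}\label{sec:res}

\subsection{A cellular resolution}
\begin{proposition}\label{prop:res}
Let $\bi$ have red order $\pi'$. The left $W$-module $1_\pi\WW e_\bi$ has a resolution $0\to P_n\to\dots\to P_0$ in which $P_k$ is a finite sum of modules $We_\bj$ with $\bj$ of level at most $k$.

If the block contains all the red letters, then $P_n=We_{\bi^\rev}$, and the projective dimension is at most the level of $\bi$.
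\end{proposition}

\begin{proof}
Filter $\WW$ by the number of crossings. A resolution of the associated graded module by sums of modules $(\gr W)e_\bj$ lifts to a resolution with the same idempotents. So we work in $\gr\WW$.

Number the strands of $\bi$. A total order on the strands determines a word, which we denote by the same letter. Let $\psi_{\bk\bj}$ be the reduced diagram from the order $\bj$ to the order $\bk$. The product $\psi_{\mathbf l\bk}\psi_{\bk\bj}$ is zero if some pair of strands crosses in both factors. Otherwise it is $\psi_{\mathbf l\bj}$.

Place the red letters at real points $z_1\le\dots\le z_m$ in the order $\pi$, with equality exactly inside the block. Let the black letters have coordinates $\xi\in\mathbb R^n$, and consider the arrangement of hyperplanes $\xi_s=\xi_t$ and $\xi_s=z_k$. For a face $\tau$, let $\bj_\tau$ order the strands by their coordinates, breaking ties \emph{oppositely} to $\bi$. Its red order is $\pi$, and its level is at most $\operatorname{codim}\tau$. The set $\mathrm{Inv}(\tau)$ of pairs on which $\bj_\tau$ and $\bi$ disagree grows when $\tau$ is replaced by a face in its closure.

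Put $P_k=\bigoplus_{\operatorname{codim}\tau=k}(\gr W)e_{\bj_\tau}$. When $\tau$ is a facet of $\tau'$, map the first summand to the second by right multiplication with $\psi_{\bj_\tau\bj_{\tau'}}$, times the incidence sign. Give the chambers the standard orientation and augment by $\psi_{\bj_\tau\bi}$. Since $\mathrm{Inv}$ is monotone, this is a complex.

Each summand, and the module being resolved, has a basis over the polynomial ring indexed by the orders $\bk$ with red order $\pi$. The maps preserve $\bk$. Fix $\bk$, and let $S$ be the set of pairs containing a black strand on which $\bk$ and $\bi$ agree. On the $\bk$-component, the map from $\tau$ to $\tau'$ is $\pm1$ if $\mathrm{Inv}(\tau)\cap S=\mathrm{Inv}(\tau')\cap S$, and is zero otherwise. The augmentation is $1$ if $\mathrm{Inv}(\tau)\cap S=\emptyset$, and is zero otherwise.

View $h\in S$ as the affine function of $\xi$ that is positive when the pair is ordered as in $\bi$. The component is then the direct sum, over $B\subset S$, of the compactly supported cellular cochain complexes of
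\[
U_B=\{\xi: h(\xi)\le0\text{ for }h\in B,\quad h(\xi)>0\text{ for }h\in S\setminus B\}.
\]

The open convex set $U_\emptyset$ is not empty. Indeed, realize $\bi$ and $\bk$ by configurations whose red coordinates are $z-\eta$ and $z+\eta$, for a small vector $\eta$ that increases along the block, and take their average. So $H_c^*(U_\emptyset)$ is free of rank one in degree $n$, and the augmentation is an isomorphism on it.

Now let $B\ne\emptyset$ and choose $p\in U_\emptyset$. Each ray from $p$ meets $U_B$ in the empty set or in a half-open interval. Projecting to the sphere of rays gives $H_c^*(U_B)=0$. This proves exactness.

If the block contains all the red letters, the arrangement has one vertex, whose order is $\bi^\rev$. Finally, black letters of $\bi$ outside the red ones are added by the functors $F^L$ and $F^R$. These are exact and preserve projectives, which gives the last bound.
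\end{proof}

By reflection the same holds for right modules. This gives the following vanishing.

\begin{corollary}\label{cor:tor}
If a $W$-module $Y$ is killed by all words of level less than $l$, then $\Tor_k^W(\BB,Y)=0$ for $k<l$. The same holds on the other side.
\end{corollary}

\subsection{Cuspidal modules}
Let $\epsilon\in W$ be the sum of the idempotents whose word begins or ends with a black letter. Put $J=W\epsilon W$ and $\overline W=W/J$. We call $\overline W$-modules \emph{cuspidal}. The next result shows that $J$ is intrinsic to the ring $W$.

\begin{proposition}\label{prop:inj}
A finitely generated projective $W$-module lies in $\add(W\epsilon)$ if and only if its injective dimension is less than $g=\dim Z+n$.
\end{proposition}

\begin{proof}
Put $M_\bi=\Hom_Z(We_\bi,Z)$. Then
\[
R\Hom_W(X,We_\bi)=R\Hom_Z(M_\bi\otimes^L_WX,Z).
\]
By Lemma~\ref{lem:frob}(2), Proposition~\ref{prop:res} applies to $M_\bi$, with the block of all red letters. Hence $W$ has injective dimension at most $g$ on both sides, and $W\epsilon$ has injective dimension less than $g$.

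If $X$ is finite dimensional and cuspidal, only the top term of the resolution survives tensoring with $X$. So $M_\bi\otimes^LX=e_\bi X[n]$. Thus $R\Hom_W(X,W)$ is concentrated in degree $g$, where it is a finite dimensional cuspidal right module $X^\dagger$. Since $W$ is Noetherian with finite injective dimension on both sides, $R\Hom_W(-,W)$ is a duality. So every simple cuspidal right module has the form $X^\dagger$.

An indecomposable projective $P$ outside $\add(W\epsilon)$ has a cuspidal top. Choose $X$ so that $X^\dagger$ is the dual of this top. Then $\Ext^g(X,P)=X^\dagger\otimes_WP\ne0$.
\end{proof}

\section{Two red strands}\label{sec:two}

In this section the block contains all the red letters, so $\BB$ is the half twist. We show that it always has a homotopy lift. We write tensor products by juxtaposition, and $M^\vee$ for the right adjoint of a sweet bimodule or of a complex of them.

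\begin{lemma}\label{lem:trunc}
Let $G$ be a sweet $(A,L)$-bimodule, for some algebra $L$, with a two-sided adjoint $G^*$. Put $\theta=GG^*$. Suppose that the counit $\theta\to A$ is onto, with kernel $\Omega$. Then $\Sigma=[\Omega\to\theta]$, in degrees $-1$ and $0$, is invertible up to homotopy. Moreover $\Sigma G\to G$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The sequence $0\to\Omega\to\theta\to A\to0$ consists of sweet bimodules. By the triangle identities it splits after multiplication by $G$ on the right or by $G^*$ on the left. This gives $\Sigma G\simeq G$ and $G^*\Sigma\simeq G^*$. Taking adjoints gives $G^*\Sigma^\vee\simeq G^*$.

The counit $\Sigma\Sigma^\vee\to A$ and the unit $A\to\Sigma^\vee\Sigma$ are quasi-isomorphisms. As $\theta^\vee\cong\theta$, their cones are short exact sequences
\begin{gather*}
0\to\Omega\theta\to\Omega\Omega^\vee\oplus\theta\theta\to\theta\Omega^\vee\oplus A\to0,\\
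0\to A\oplus\theta\Omega\to\theta\theta\oplus\Omega^\vee\Omega\to\Omega^\vee\theta\to0 .
\end{gather*}
Both split after applying $G^*$, because $G^*\Sigma\Sigma^\vee$ and $G^*\Sigma^\vee\Sigma$ are homotopy equivalent to a single bimodule.

The bimodules $\Omega\theta$ and $\Omega^\vee\theta$ are summands of $\theta\theta$, which has the form $GX$. By biadjointness, $GX$ is both injective and projective relative to sequences that $G^*$ splits. So both sequences split.
\end{proof}

For $0\le k<n$ let $G_k=F^{n-k}$ and $G_k^*=E^{n-k}$, keeping the dot actions on the added strands. Thus $G_k$ starts from a sum $L_k$ of polynomial rings over algebras with $k$ black strands. The image of the counit of $\theta_k=G_kG_k^*$ is the ideal generated by the words of level at most $k$. Using these functors for $W'$, define
\[
N_0=\BB,\qquad C_k=\theta_kN_k,\qquad N_{k+1}=\ker(C_k\to N_k),\qquad C_n=N_n .
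\]

\begin{proposition}\label{prop:two}
The complex $C=[C_n\to\dots\to C_0]$ is a homotopy lift of the half twist $\BB$.
\end{proposition}

\begin{proof}
We first show, by induction on $k$, that $C_k$ is sweet and maps onto $N_k$. By \eqref{eq:basis} and Proposition~\ref{prop:res}, the bimodule $G_k^*\BB$ has projective dimension at most $k$ both over $L_k$ and over $W$. On each side $G_k^*N_k$ is a $k$th syzygy of it. Hence $G_k^*N_k$ is sweet, and so is $C_k$. This includes $k=n$, with $G_n$ the identity.

Let $Y$ be the quotient of $W'$ by the words of level at most $k$. Then $Y\otimes C_j=0$ for $j<k$, so $Y\otimes N_k=\Tor_k(Y,\BB)$. This vanishes by Corollary~\ref{cor:tor}, so $C_k\to N_k$ is onto. Thus $C$ is a resolution of $\BB$.

Next we pass to corners. The corner of $\BB$ is $A$, and corners commute with $F$ and $E$. So the corner of $C$ is obtained by the same construction over $A$, starting from $N_0=A$. For this paragraph we use the same letters over $A$. There every counit $\theta_k\to A$ is onto, so Lemma~\ref{lem:trunc} gives invertible complexes $\Sigma_k$. Put $C^{(k)}=[N_k\to C_{k-1}\to\dots\to C_0]$. Define a chain map
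\[
\Sigma_kC^{(k)}\to C^{(k+1)}
\]
as the identity on $\Sigma_kN_k=[N_{k+1}\to C_k]$ and as the counit on the other terms. For $j<k$ the term $C_j$ has the form $G_kX$, so $\Sigma_kC_j\to C_j$ is a homotopy equivalence. Hence so is the chain map. Therefore $C^{(n)}\simeq\Sigma_{n-1}\cdots\Sigma_0$ is invertible.

Finally, the cones of $W\to C^\vee C$ and $CC^\vee\to W'$ consist of $Z$-central bimodules that are projective over $Z$. Their corners are the corresponding cones for $C^{(n)}$, since the comparison maps are isomorphisms outside codimension two. These corners are contractible. By Lemma~\ref{lem:corner} the cones are contractible too.
\end{proof}

\section{Three or more red strands}

In this section $m\ge3$, the red order is $r_1,\dots,r_m$, and $\BB=\BB_1$. Levels refer to the pair $r_1,r_2$.

\subsection{An obstruction}
\begin{lemma}\label{lem:terms}
Let $C$ and $C'$ be mutually inverse as in Definition~\ref{def:lift}, and remove their contractible summands. Then each $C^k$ is sweet, and $C'^{-k}$ is its two-sided adjoint.
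\end{lemma}

\begin{proof}
Finitely generated graded bimodules form a Krull--Schmidt category. So a homotopy equivalence between bounded complexes without contractible summands is an isomorphism.

Choose chain maps $W\to C'C$ and $CC'\to W'$ that form an adjoint equivalence. Their two zigzag composites are homotopic to identities, and hence are isomorphisms. Since $W$ and $W'$ lie in degree zero, the zigzags on $C^k$ and $C'^{-k}$ involve only the components $W\to C'^{-k}C^k$ and $C^kC'^{-k}\to W'$. A unit and a counit with invertible zigzags give an adjunction. Exchanging $C$ and $C'$ gives the other adjunction. A bimodule with both adjoints is sweet.
\end{proof}

\begin{proposition}\label{prop:obs}
If $\BB$ has a homotopy lift, then $\BB\otimes^L_W-$ is an equivalence of derived categories, and
\begin{equation}\label{eq:obs}
\Tor_k^W(\BB,\overline We_{\mathbf b})=0\qquad\text{for all $k>0$ and all words $\mathbf b$ of level $0$.}
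\end{equation}
\end{proposition}

\begin{proof}
Take $C$ as in Lemma~\ref{lem:terms}, shifted so that it is quasi-isomorphic to $\BB$. It computes $\BB\otimes^L-$, which gives the first claim.

A functor with an exact left adjoint does not increase injective dimension. By Proposition~\ref{prop:inj}, $C^k$ sends $\add(W\epsilon)$ into $\add(W'\epsilon')$. Hence $C^kJ\subset J'C^k$. The same argument for $C'^{-k}$ gives
\[
\epsilon'C^k\otimes_W\overline W=\Hom_W(C'^{-k}\epsilon',\overline W)=0,
\]
so $J'C^k\subset C^kJ$. Therefore
\[
\BB\otimes^L\overline We_{\mathbf b}\cong C\otimes_W\overline We_{\mathbf b}=\overline{W'}\otimes_{W'}Ce_{\mathbf b}.
\]
Since $r_1$ and $r_2$ are adjacent in $\mathbf b$, the module $\BB e_{\mathbf b}$ is projective. The bounded complex of projectives $Ce_{\mathbf b}$ is thus homotopy equivalent to it. So the right side is concentrated in degree zero.
\end{proof}

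\subsection{Weights with different supports}
\begin{proposition}\label{prop:mixed}
Suppose that the $\lambda_k$ are not all multiples of one fundamental weight. Then \eqref{eq:obs} fails for some ordering of the weights and some $\nu$.
\end{proposition}

\begin{proof}
\emph{Choice of $\nu$.} After reordering, there are vertices $i_k$ in the support of $\lambda_k$, for $k=1,2,3$, which are not all equal. Arrange that the distance $\ell\ge1$ from $i_1$ to $i_2$ is the largest of the three distances. Choose a geodesic $\gamma=(\gamma_0=i_1,\dots,\gamma_\ell=i_2)$ as close to $i_3$ as possible. Let $\delta=(\delta_1,\dots,\delta_q=i_3)$ be the vertices outside $\gamma$ on a shortest path from $\gamma$ to $i_3$. It is empty if $i_3\in\gamma$.

Call $\gamma_t$ \emph{attached} if it equals $i_3$ or is adjacent to $\delta_1$. If both ends of $\gamma$ are attached, then $\ell\le2$. The case $\ell=2$ is excluded by the closer geodesic $(i_1,\delta_1,i_2)$. So in this situation $i_1,i_2,i_3$ form a triangle. In all other situations we may exchange the first two strands so that $\gamma_0$ is not attached.

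Let $\nu$ be the sum of the simple roots on $\gamma$ and $\delta$. Localize at the point $z\in\operatorname{Spec}Z$ where the black dots and the alphabets $Y_{1,i_1},Y_{2,i_2},Y_{3,i_3}$ vanish, and all other red variables equal $1$. Let $\Gamma$ be the Dynkin graph on $\gamma\cup\delta$ together with the edges $r_1i_1$, $r_2i_2$ and $r_3i_3$.

The double crossing $q_{uv}$ along an edge $uv$ of $\Gamma$ vanishes at $z$. All other double crossings are units, and we rescale them to $1$. As the labels are distinct, $e_\bk\WW e_\bj$ is free of rank one over $Z$. A product of basis elements is a basis element times the $q_{uv}$ of the edges crossed twice. A word orients $\Gamma$ from left to right. If this orientation has a black source or sink, then the word lies in $J$.

\emph{A Koszul resolution.} Number the edges of the path $r_1,\gamma_0,\dots,\gamma_\ell,r_2$ from $0$ to $\ell+1$. For a set $S$ of these edges, choose a word $\bk_S$ as follows. It begins with the letters of this path, ordered so that exactly the edges in $S$ point towards $r_2$. It ends with $\delta_1,\dots,\delta_q,r_3,\dots,r_m$. We take $r_1$ before $r_2$ when $S\ne\emptyset$. In $\bk_\emptyset$ the letter $r_2$ comes first.

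The right modules $e_{\bk_S}\WW1_\pi$ form a commutative cube, whose maps remove an edge from $S$. Multiplied on the right by $e_\bj$, the cube is a tensor product of complexes $Z\to Z$, one for each edge. The map is $1$ for each edge that $\bj$ directs towards $r_2$. There is such an edge because $r_1$ precedes $r_2$ in $\bj$. So the total complex is exact, and it gives a projective resolution of $e_{\bk_\emptyset}\BB$ with $S$ in degree $|S|-1$.

The orientation $\bk_S$ has a black source unless $S$ is an initial segment. Write $\bk_t$ for the word with $S=\{0,\dots,t\}$. For cuspidal $X$, it follows that $\Tor_*(e_{\bk_\emptyset}\BB,X)$ is the homology of
\[
X_{\ell+1}\to\dots\to X_1\to X_0,\qquad X_t=e_{\bk_t}X .
\]
Let $t\le\ell$. We may take $\bk_t$ to begin with $r_1r_2$, so that it has level $0$. If $\gamma_t$ is not attached then it is a sink, and $X_t=0$.

\emph{The case where $\gamma_0$ is not attached.} Let $t\ge1$ be minimal with $\gamma_t$ attached, and take $X=\overline We_{\bk_t}$. Then $X_{t-1}=0$. The orientation $\bk_t$ has no black source or sink. So the simple module at $z$, which is one dimensional on each word with this orientation and zero elsewhere, is a quotient of $X$. Hence $X_{t+1}\to X_t$ is not onto, and $\Tor_t\ne0$.

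\emph{The triangle.} Take $X=\overline We_{\bk_1}$. Then $X_1=Z/\mathfrak a$. The ideal $\mathfrak a$ is generated by the products of the incoming edges, and of the outgoing edges, at each black vertex:
\[
q_{r_1i_1},\quad q_{i_1i_2}q_{i_1i_3},\quad q_{i_1i_2}q_{r_2i_2},\quad q_{i_2i_3},\quad q_{i_1i_3}q_{i_2i_3},\quad q_{r_3i_3}.
\]
The boundaries in $X_1$ are the multiples of $q_{r_2i_2}$. The element $q_{i_1i_3}$ is a cycle, because $i_1i_3$ is the only outgoing edge at $i_1$ in $\bk_0$.

Send the dot on $i_1$ and one variable of $Y_{1,i_1}$ to an indeterminate $u$. Send all other variables to their values at $z$. Then $q_{i_1i_2}$ and $q_{i_1i_3}$ become nonzero multiples of positive powers of $u$, and the other edges become zero. So $q_{i_1i_3}\notin\mathfrak a+(q_{r_2i_2})$, and $\Tor_1\ne0$.
\end{proof}

\subsection{Multiples of one fundamental weight}
Now let every $\lambda_k$ be a multiple of $\omega_i$, and write $p_k=p_{k,i}$. Suppose that $\nu$ contains $\alpha_i$ exactly twice and that $n\ge3$. Let $K_\nu$ be the quotient of the KLR algebra of weight $\nu$ by the words that do not both begin and end with $i$.

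\begin{lemma}\label{lem:K}
Unless the Dynkin diagram has type $A$ and $i$ is an end vertex, there is such a $\nu$ with $K_\nu\ne0$.
\end{lemma}

\begin{proof}
Starting from $j_1=i$, follow the diagram as long as there is exactly one new neighbour and it is joined by a simple edge. By hypothesis we stop at a vertex $j_p$ that has two new neighbours $a$ and $b$, or a multiple edge to a new neighbour $a$. Consider the words $j_1\cdots j_p\,\mathbf v\,j_p\cdots j_1$. Let the dots on the letters $j_t$, and all crossings involving these letters, act by zero. On $\mathbf v$ use the following module.
\begin{itemize}
\item If there are two neighbours, let the dots act by zero. Use the single word $ab$ if $a$ and $b$ are adjacent, and the words $ab$ and $ba$, exchanged by the crossing, if they are not.
\item If $c_{j_pa}\ge2$, use $\mathbf v=a$ with the dot acting by zero.
\item If $c_{aj_p}\ge2$, use $\mathbf v=aa$ with the two dimensional simple nilHecke module.
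\end{itemize}
The quadratic relations hold because consecutive labels are adjacent, and because in the last case the dots on $aa$ square to zero. The only braid relation with a correction term is the one on $j_p\,a\,j_p$ in the second case. That term vanishes since $c_{j_pa}\ge2$. So we have a nonzero $K_\nu$-module.
\end{proof}

\begin{proposition}\label{prop:single}
If $K=K_\nu$ is nonzero, then $\BB$ has no homotopy lift in weight $\nu$.
\end{proposition}

\begin{proof}
In $K$ the crossings involving the first or last strand vanish. So the first and last dots $x$ and $x'$ are central. A word of $W$ whose black subword does not begin and end with $i$ lies in $J$. Any other word has a \emph{state} $t=(t_1\le\dots\le t_m)$, where $t_k\in\{0,1,2\}$ counts the letters $i$ to the left of $r_k$. Put
\[
V_t=(K\otimes R)\Big/\Big(\prod_{k:\,t_k=0}p_k(x),\ p_m(x')\Big)\quad\text{if $t_1=0$ and $t_m=2$},
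\]
and put $V_t=0$ otherwise.

Define a $W$-module $V$ as follows. Its component at a word of state $t$ with black subword $\mathbf w$ is $e_{\mathbf w}V_t$. Black dots and black crossings act through $K$. A red strand crosses black strands not labelled $i$ by the identity. The strand $r_k$ crosses a strand $i$ to the right by the projection, and to the left by multiplication with $p_k(x)$ or $p_k(x')$.

These maps are $K\otimes R$-linear, and the squares formed by distant crossings commute. The double crossing relations hold. For those that pass through a zero space, they are the relations $p_m(x')=0$, and $p_1(x)=0$ when $t_2>0$. The braid relation on $i\,r_k\,i$ never applies, since $n\ge3$. So $V$ is a cuspidal module.

Let $e_{\mathbf b}$ be the sum of the words $r_1\cdots r_{m-1}\mathbf w\,r_m$, which have level $0$. We claim that the surjection $\overline We_{\mathbf b}\to V$ sending $e_{\mathbf b}$ to $1$ is an isomorphism. By \eqref{eq:basis}, each component of $\overline We_{\mathbf b}$ is spanned by elements of $K\otimes R$ followed by moves of red strands to the right. The relations of $V_t$ hold there: pull the first black strand to the far left, or, in $e_{\mathbf b}$, the last one to the far right. This gives the inverse map.

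Consider the states $a=(0,2,2,\dots,2)$ and $c=(0,1,2,\dots,2)$. We have $V_a=V_c\ne0$. Define $V^+$ by interchanging the two maps between them. Thus $V^+_a\to V^+_c$ is the identity, and $V^+_c\to V^+_a$ is $p_2(x')$. This is again a module, because in any square containing these maps the other two corners are zero. Let $\phi\colon V\to V^+$ be $p_2(x')$ in the state $a$ and the identity elsewhere. It is a module map. Its kernel and cokernel are supported in the state $a$, whose words have level $n$.

Suppose that $\BB$ has a homotopy lift. By Corollary~\ref{cor:tor}, the complex $\BB\otimes^L\mathrm{Cone}(\phi)[-1]$ lies in homological degrees at least $n-1>0$. By \eqref{eq:obs}, $\BB\otimes^LV$ lies in degree $0$. So there are no nonzero maps from the first to the second. As $\BB\otimes^L-$ is an equivalence, the connecting map $\mathrm{Cone}(\phi)[-1]\to V$ vanishes. Hence $\phi$ has a left inverse.

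It follows that $p_2(x')$ is invertible on $V_a$. This is impossible, since $p_2(x')$ has positive degree and the grading of $V_a\ne0$ is bounded below.
\end{proof}

\section{Categorical symmetric Howe duality}

In this section $\mathfrak g=\mathfrak{sl}_N$ and $\lambda_k=s_k\omega_1$. Put $d=\sum s_k$, and write $W(\bs)$ for the algebra. Its coefficient ring is the ring $R^\bs$ of partially symmetric polynomials in $y_1,\dots,y_d$. With $\Lambda=R^{(d)}$, its corner is $A^\bs=R^\bs\otimes_\Lambda W(d)$. Parts equal to zero may be inserted in $\bs$ without changing anything up to Morita equivalence.

\subsection{The $2$-functor}
Let $\bs^j$ be obtained by merging $s_j$ and $s_{j+1}$. Let $e^j\in W(\bs)$ be the sum of the words in which $r_j$ and $r_{j+1}$ are adjacent. By \eqref{eq:basis},
\[
e^jW(\bs)e^j=R^\bs\otimes_{R^{\bs^j}}W(\bs^j).
\]
The \emph{splitter bimodules} are $W(\bs)e^j$ and $e^jW(\bs)$. The ladder bimodules of \cite{KLSY,We2} are their composites.

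\begin{proposition}\label{prop:sweet}
The splitter bimodules are sweet.
\end{proposition}

\begin{proof}
By reflection it suffices to show that $e^jW(\bs)e_\bi$ is projective over $W(\bs^j)$. By \eqref{eq:basis} this module is induced from the same module for the subword of $\bi$ running from $r_j$ to $r_{j+1}$, together with projective modules for the two remaining subwords. So we may take $\bs=(a,b)$.

Add a vertex $0$ adjacent to $1$, with $Q_{10}(x,y)=x-y$. Let $H$ be the KLR algebra of $\mathfrak{sl}_{N+1}$ in weight $\nu+d\alpha_0$. Let $e_0\in H$ be the sum of the words in which the letters $0$ are all adjacent. We claim that $He_0H=H$.

For a finite dimensional $H$-module $L$, the function $\bj\mapsto\dim e_\bj L$ satisfies the Serre relations \cite[Corollary 2.15]{KL1}. It is therefore a functional on $U(\mathfrak n)$, where $\mathfrak n\subset\mathfrak{sl}_{N+1}(\mathbb C)$ is generated by the $f_i$. We have $\mathfrak n=\mathbb C^N\rtimes\mathfrak n_I$, and $\Sym^d\mathbb C^N$ is generated by $f_0^d$ under the adjoint action of $\mathfrak n_I$. So this weight space of $U(\mathfrak n)$ lies in $U(\mathfrak n_I)f_0^dU(\mathfrak n_I)$. Hence $e_0L=0$ forces $L=0$. Applying this to graded simple modules proves the claim.

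It follows that $e_0H$ is projective over $e_0He_0$. The latter algebra is the tensor product over $\Lambda$ of $W(d)$ with the nilHecke algebra, so it is free over $W(d)$. Replace $r_1$ and $r_2$ in $\bi$ by $0^a$ and $0^b$ to get a word $\bi'$. By the basis theorem, $e_0He_{\bi'}$ is a direct sum of copies of $eW(a,b)e_\bi$ as a $W(d)$-module. So this module is projective.
\end{proof}

Let $\SSBim$ be the $2$-category of singular Soergel bimodules. It is generated, under tensor products, sums, shifts and summands, by induction and restriction for the inclusions $R^{\bs^j}\subset R^\bs$. For an $(R^{\mathbf t},R^\bs)$-bimodule $M$ in $\SSBim$, put
\[
\Psi(M)=\Hom_{A^{\mathbf t}}\big(eW(\mathbf t),\,M\otimes_{R^\bs}eW(\bs)\big).
\]

\begin{proposition}\label{prop:psi}
$\Psi$ is a $2$-functor to sweet bimodules, and it sends induction and restriction to the splitter bimodules. For homomorphisms of all degrees,
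\[
\Hom(\Psi M,\Psi M')=\Hom(M,M')\otimes\Sym_\nu .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:corner}, multiplication by $e$ identifies the projective $W(\bs)$-modules with the category $\add(eW(\bs))$ of $A^\bs$-modules. Under multiplication by $e$, the splitters become induction and restriction along $R^{\bs^j}\subset R^\bs$. By Proposition~\ref{prop:sweet}, every functor $M\otimes-$ therefore preserves these categories. The bimodule $\Psi(M)$ represents the resulting functor. This gives the first assertion.

A bimodule map between the corners $M\otimes_\Lambda W(d)$ and $M'\otimes_\Lambda W(d)$ extends to a map $\Psi M\to\Psi M'$ by tensoring with $eW(\bs)$. The extension is unique by Lemma~\ref{lem:corner}. The module $M'$ is free over $\Lambda$, and the centre of $W(d)$ is $\Lambda\otimes\Sym_\nu$ \cite[Theorem 2.9]{KL1}. So the maps between corners form $\Hom(M,M')\otimes\Sym_\nu$.
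\end{proof}

\subsection{Rickard complexes}
For $(s_j,s_{j+1})=(a,b)$, let $T_j$ be the Rickard complex in $\SSBim$, placed in degrees $-\min(a,b),\dots,0$. We choose the sign of the crossing so that $T_j=[R\to B_j]$ when $a=b=1$. When $a=b$, its leftmost term is $R^\bs$.

Let $\iota_\bs$ be $R^{1^d}$, viewed as an $(R^{1^d},R^\bs)$-bimodule. We use two known facts. They go back to \cite{CK} and are stated for $\SSBim$ in \cite[Propositions 2.25 and 2.27]{HRW}, whose results hold over any field.
\begin{enumerate}
\item[(R1)] The $T_j$ are invertible and satisfy the coloured braid relations up to homotopy.
\item[(R2)] Forks slide through crossings. That is, $\iota_{\bs'}\otimes T_j\simeq T_w\otimes\iota_\bs$, where $\bs'$ is $\bs$ with $a$ and $b$ exchanged, and $T_w$ is the Rouquier complex of a reduced word for the permutation $w\in S_d$ exchanging the two blocks.
\end{enumerate}
Write $R_w$ for the invertible bimodule that permutes the variables by $w$. The complex $T_w$ resolves $R_w$. So (R2) shows that $T_j$ resolves the bimodule $R_w$ exchanging the two alphabets.

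\begin{proposition}\label{prop:rick}
$\Psi(T_j)$ is a homotopy lift of $\BB_j$.
\end{proposition}

\begin{proof}
It is invertible by (R1), so we need only compute its homology.

First let $\bs=1^d$. For $w\in S_d$ put $M_w=\Hom_A(eW,R_w\otimes_ReW)$. By Lemma~\ref{lem:corner}, this is the bimodule of diagrams in which the red strands realize $w$. We show by induction on length that $\Psi(T_w)$ resolves $M_w$. Let $v=\sigma_jw$ be longer than $w$. The sequence $0\to R\to B_j\to R_{\sigma_j}\to0$ gives an exact sequence
\[
0\to M_w\to\Psi(B_j)\otimes_WM_w\to M_v .
\]
Here Lemma~\ref{lem:corner} applies to the middle term, which is projective over $\Lambda\otimes\Sym_\nu$ and hence over $Z$.

The original sequence splits after restriction to $R^{\bs^j}$ on the left, and $eWe^j$ is induced from $R^{\bs^j}$. So the last map is onto after multiplication by $e^j$. It remains to see that $e^jM_v$ generates $M_v$. Draw a permutation in \eqref{eq:basis} with straight lines, placing the top ends of the $j$th and $(j+1)$st red strands very close together. Their crossing is then the highest red crossing, and just above it they are adjacent. This completes the induction.

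For general $\bs$, let $e_\bs\in W(1^d)$ be the sum of the words with no black letter inside a block of $\bs$. Then $\Psi(\iota_\bs)=W(1^d)e_\bs$. Apply $\Psi$ to (R2) and multiply by $e_{\bs'}$. We find that $R^{1^d}\otimes_{R^{\bs'}}\Psi(T_j)$ is quasi-isomorphic to $e_{\bs'}M_we_\bs$. So $\Psi(T_j)$ has homology only in degree zero, and this homology is projective over $Z$. Multiplying it by $e$ gives $R_w\otimes eW(\bs)=e\BB_j$. By Lemma~\ref{lem:corner} it is $\BB_j$.
\end{proof}

\begin{remark}
For $N=2$, the complex $\Psi(T_j)$ has the same terms as the complex $\mathsf T_j$ of \cite{KLSY}. In $\SSBim$, the maps between consecutive terms start in the degree of the differential, and in that degree they form a line. By Proposition~\ref{prop:psi} the same is true after applying $\Psi$. An invertible complex is indecomposable here, so its differentials are nonzero. Hence the two complexes are isomorphic up to shift.
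\end{remark}

\subsection{Braid cobordisms}\label{sec:cob}
We use the combinatorial braid cobordisms of \cite{CS}, as presented in \cite[Section 2.4]{EK}, with coloured strands. Their generators are Reidemeister moves, and births and deaths of a crossing between strands of equal colour. Their relations are locality moves and fourteen families of movie moves. Each side of a movie move contains at most one birth or death.

Let $s_j=s_{j+1}=a$, write $R=R^\bs$, and let $t$ exchange the two alphabets. Projection to the leftmost term is a chain map $\eta\colon T_j\to R[a]$. It spans the chain maps of its degree. Let $\kappa\in\Ext^a(R_t,R)$ be its class in the derived category of bimodules.

\begin{lemma}\label{lem:kappa}
The class $\kappa$ is nonzero, and conjugation by $t$ multiplies it by $(-1)^a$.
\end{lemma}

\begin{proof}
We may take $\bs=(a,a)$. For $a=1$ the class is that of the nonsplit extension $B_1$, with inclusion $1\mapsto y_1\otimes1-1\otimes y_2$. It generates $\Ext^1$. Conjugation negates the inclusion and fixes $1\otimes1$, so it negates the class.

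In general $t$ exchanges $a$ pairs of elementary symmetric functions. By the K\"unneth formula, $\Ext^a(R_t,R)$ is generated by a product of $a$ classes of this kind. It is a module over the functions on the fixed locus of $t$, on which $t$ acts trivially. This gives the sign.

For the nonvanishing, draw the permutation $w$ in (R2) as an $a\times a$ grid. The generator $\sigma_a$ occurs $a$ times. These crossings involve $a$ disjoint pairs of strands, with one strand of each pair from each block. Applying the colour $1$ map $\eta$ to all of them gives a chain map $T_w\to T_{w'}[a]$, where $w'$ is a word in the generators of $S_a\times S_a$. Its class is a product of $a$ generators in disjoint variables, so it generates $\Ext^a(R_w,R_{w'})$.

At the generic point of the support of this module, the variables within each block are distinct. There $R^{1^d}$ is separable over $R^\bs$. So the class remains nonzero after tensoring with $\iota_\bs$. Since $T_{w'}\otimes\iota_\bs\simeq\iota_\bs$, (R2) now gives a chain map $\iota_\bs\otimes T_j\to\iota_\bs[a]$ that is nonzero in the derived category. Every such chain map is a polynomial multiple of $1\otimes\eta$. Hence $\kappa\ne0$.
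\end{proof}

We cancel the sign using the Pin group. Take the real Clifford algebra on orthonormal vectors $v_1,\dots,v_d$. Each $w\in S_d$ has two lifts $\pm\hat w$, which are products of elements $(v_k-v_l)/\sqrt2$. They satisfy $\hat wv\hat w^{-1}=\operatorname{sgn}(w)\,w(v)$.

Give a crossing of colours $a$ and $b$ the weight $a$ if $a=b$, and the weight $ab$ otherwise. For a coloured braid $\beta$, let $w\in S_d$ be its cabled permutation. Let $L_\beta$ be the line $\Bbbk\otimes\mathbb Z\hat w$, placed in cohomological degree equal to the signed sum of the weights. This degree has the parity of $w$. Clifford multiplication makes $\beta\mapsto L_\beta$ monoidal. Put $\widetilde T_j=T_j\otimes L_{\sigma_j}$, which is a shift of $T_j$.

\begin{proposition}\label{prop:cob}
The complexes $\widetilde T_j^{\pm1}$ extend to a functor from coloured braid cobordisms to the homotopy category of $\SSBim$, compatible with composition of braids. Deaths of $\sigma_j$ and births of $\sigma_j^{-1}$ go to nonzero maps.
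\end{proposition}

\begin{proof}
Fix isomorphisms from the $T_j^{\pm1}$ to the bimodules $R_w$ in the derived category, using one choice for each pair of colours. For each braid word $\beta$ they give an isomorphism $\widetilde T_\beta\cong R_w\otimes L_\beta$. By (R1), the degree zero homotopy classes of maps between the complexes of two isotopic words form a line, spanned by an equivalence. Assign to an isotopy the unique such map that is compatible with these isomorphisms. Then every movie move without a birth or death holds.

If $t$ exchanges adjacent blocks with vectors $v_k$ and $v'_k$, put $\hat t=\prod_{k=1}^a(v_k-v_k')/\sqrt2$. Send the death of $\sigma_j$ to
\[
\tilde\eta_j=\eta\otimes(\hat t\mapsto1)\colon\widetilde T_j\to R,
\]
which has homological degree zero. Send the birth of $\sigma_j^{-1}$ to a second Reidemeister move followed by this map. Send the other two births and deaths to zero. (This is forced, because the first differential of $T_j$ is injective.) The locality moves follow from functoriality of the tensor product.

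It remains to show that a movie containing one death of a generator, and no other birth or death, is sent to a map depending only on its two ends. After tensoring with invertible complexes, the maps of the relevant degree are the multiples of $\tilde\eta_j$. By Lemma~\ref{lem:kappa} they inject into the derived category. So it suffices to prove the following statement there: if a braid $\gamma$ conjugates $\sigma_j$ to $\sigma_{j'}$, then it conjugates $\tilde\eta_j$ to $\tilde\eta_{j'}$.

The cabled permutation $w$ of $\gamma$ carries the first pair of blocks to the second. On the class $\kappa$, conjugation is transport by $w$. By Lemma~\ref{lem:kappa} this contributes $(-1)^a$ if $w$ reverses the order of the two blocks, and $1$ otherwise. On the lines, conjugation carries the Koszul sign $\operatorname{sgn}(w)^a$. It therefore sends $\hat t$ to
\[
\operatorname{sgn}(w)^a\,\hat w\,\hat t\,\hat w^{-1}=\prod_k\frac{w(v_k)-w(v'_k)}{\sqrt2}.
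\]
This contributes the same sign, and the two signs cancel.
\end{proof}

\section{Main theorems}

The base field is arbitrary in both theorems.

\begin{theorem}\label{thm:howe}
Let $\mathfrak g=\mathfrak{sl}_N$ and $\lambda_k=s_k\omega_1$, and let $\nu$ be arbitrary.
\begin{enumerate}
\item The splitter bimodules extend to a $2$-functor $\Psi$ on singular Soergel bimodules, with $\Hom(\Psi M,\Psi M')=\Hom(M,M')\otimes\Sym_\nu$. In particular the ladder bimodules carry a $2$-representation of $\mathcal U(\mathfrak{gl}_m)$.
\item The Rickard complexes $\Psi(T_j)$ resolve Webster's braiding bimodules. They are invertible and satisfy the braid relations up to homotopy.
\item After a homological shift, they give a strong action on the homotopy categories of $W(\bs)$-modules for all colours $\bs$. That is, the action extends to a functor on coloured braid cobordisms, under which deaths of $\sigma_j$ and births of $\sigma_j^{-1}$ go to nonzero maps.
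\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{prop:psi}, composed with the $2$-functor from $\mathcal U(\mathfrak{gl}_m)$ to $\SSBim$ of \cite{KL3}; see \cite[Proposition 2.18]{HRW}. Part (2) is Proposition~\ref{prop:rick} together with (R1). For (3), apply $\Psi$ to Proposition~\ref{prop:cob}. By (1), the functor $\Psi$ is faithful on homotopy categories.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with connected Dynkin diagram. Let $\lambda_1,\dots,\lambda_m$ be nonzero dominant weights, with $m\ge2$. The following are equivalent.
\begin{enumerate}
\item For every ordering of the weights, every $\nu$ and every $j$, the bimodule $\BB_j$ has a homotopy lift.
\item Such lifts exist and can be chosen to satisfy the braid relations up to homotopy.
\item Either $m=2$, or $\mathfrak g=\mathfrak{sl}_N$ and the $\lambda_k$ are all multiples of $\omega_1$ or all multiples of $\omega_{N-1}$.
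\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). If $m=2$, Proposition~\ref{prop:two} gives the lifts, and there are no braid relations to check. Otherwise use Theorem~\ref{thm:howe}, after a diagram automorphism if necessary. So (3) implies (2), which clearly implies (1).

Assume (1) and let $m\ge3$. By Propositions~\ref{prop:obs} and~\ref{prop:mixed}, all the weights are multiples of one fundamental weight $\omega_i$. By Lemma~\ref{lem:K} and Proposition~\ref{prop:single}, the diagram has type $A$ and $i$ is an end vertex.
\end{proof}

\end{document}
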